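\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

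\title[The even semifinite local index formula]{A short proof of the even
local index formula in semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the even semifinite local index
theorem of Carey, Phillips, Rennie and Sukochev, including the parts which
assume no analytic continuation. The operator $\D$ is never deformed. We rotate
the projection instead, inside one fixed spectral triple of $2\times2$
matrices, and the index formula then follows algebraically from the cocycle
identity and the McKean-Singer formula. The resolvent cocycle is obtained as a
Mellin transform of the JLO cocycle, and its expansion in zeta functions comes
from Taylor's theorem for a scalar function.
\end{abstract}

\maketitle

\section{Introduction}

The local index theorem of Connes and Moscovici \cite{CM} expresses the index
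pairing of a spectral triple by residues of zeta functions. Higson \cite{Hi}
gave a second proof. Carey, Phillips, Rennie and Sukochev \cite{CPRS2,CPRS3}
gave a third, which extends the theorem to semifinite von Neumann algebras.
Their theorem also has weaker hypotheses: the index is the residue of a pairing
with their resolvent cocycle, and of a sum of zeta functions, even if the
individual zeta functions have no continuation.

This paper contains a short proof of the even case, \cite[Theorem 4.1]{CPRS3}.
The main point is the following. Let $p$ be a projection and put
$\D_p=p\D p+(1-p)\D(1-p)$. Since $\D_p$ commutes with $p$, the pairing of its
JLO cocycle with $p$ has a single term, which is the index by the McKean-Singer
formula. The problem is to get from $\D_p$ to $\D$. Because $\D-\D_p$ is
bounded, the operator $\D\oplus\D_p$ defines a spectral triple for the whole
matrix algebra $M_2(\A)$. In that algebra $p\oplus0$ can be rotated to
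$0\oplus p$, and a cocycle takes the same value on both for algebraic reasons.
The first value is the pairing for $\D$ and the second is the pairing for
$\D_p$. So the index formula is a consequence of the cocycle identity, which has
to be proved in any case.

What remains is calculus. Up to a Gamma factor, the resolvent cocycle is the
Mellin transform of $e^{-t}$ times the JLO cocycle of $\sqrt t\,\D$. The zeta
functions appear when the integrand of the JLO cocycle is expanded about a
vertex of the simplex. All trace estimates come from one bound on the heat
operator, applied to the longest of the time intervals.

The paper is arranged as follows. Section 2 fixes notation and Section 3 proves
the case of the McKean-Singer formula that we use. The theorem is stated in
Section 4. Section 5 proves a heat kernel formula for the index, and Section 6
deduces the three parts of the theorem from it. We use no result of the papers
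above. The only outside facts are basic properties of semifinite traces and of
the Gamma function.

We end with a comparison with the earlier proofs, and with the sources of our
ingredients. The argument of \cite{CPRS3} develops Fredholm theory in skew
corners, integrates an exact one-form on a space of perturbations of $\D$, and
estimates the remainders of a resolvent expansion and a pseudodifferential
expansion under a double integral. The later proofs \cite{CPRS4,CGRS} follow
Higson in transgressing to the Chern character. They yield more, since they
identify the class of the cocycle (and \cite{CGRS} allows nonunital algebras),
but they need further cochains and homotopies.

The route closest to ours goes through the JLO cocycle \cite{JLO}. Getzler and
Szenes \cite{GS} proved that it computes the index, and Lai \cite{L} carried
their proof over to the semifinite setting; see \cite{CP} for the odd case.
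That proof differentiates the cocycle along the path from $\D$ to $\D_p$,
constructs a transgression cochain, computes its coboundary and works in entire
cyclic cohomology. Our rotation removes all of these steps. We have not found it
used for this purpose before, although the device of $2\times2$ matrices is of
course familiar from $K$-theory and from Connes' work.

Lemma \ref{cocycle} is the cocycle identity of \cite{JLO,GS}, and Lemma
\ref{move} is the usual homotopy invariance of the Chern character of a
projection \cite{Co,GS}. We prove both. The idea of expanding the JLO cocycle in
commutators and taking Mellin transforms is that of \cite{CM}. Mellin transforms
relating resolvent integrals to heat kernel integrals occur in \cite{Hi} and
\cite[Appendix A]{Pa}, and commutator expansions are treated as noncommutative
Taylor formulae in \cite{HMN}. The weight $e^{-t}$ produces exactly the cocycle
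of \cite{CPRS3}. It thus gives a direct passage from the JLO cocycle to the
renormalised residue cocycle, a possibility left open in the introduction of
that paper.

\section{Definitions and Background}

Let $\cn$ be a von Neumann algebra on $\HH$ with a faithful normal semifinite
trace $\tau$. The sets $\LL^\nu=\{T\in\cn:\tau(|T|^\nu)<\infty\}$ are two-sided
ideals, and $\LL^1$ is complete for $\|\cdot\|+\|\cdot\|_1$. For $T\in\LL^1$ and
$X,Y\in\cn$ we have $\|XTY\|_1\le\|X\|\,\|T\|_1\|Y\|$ and $\tau(XT)=\tau(TX)$,
and $X\mapsto\tau(XT)$ is $\sigma$-weakly continuous. See \cite{FK}.

An {\bf even spectral triple} $(\A,\HH,\D)$ consists of a unital $*$-subalgebra
$\A\subset\cn$, a self-adjoint operator $\D$ affiliated with $\cn$, and a
self-adjoint unitary $\gamma\in\cn$ which commutes with $\A$ and anticommutes
with $\D$. Each $a\in\A$ preserves $\dom\D$, and $da:=[\D,a]$ extends to an
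element of $\cn$. We assume that the {\bf spectral dimension}
\[q=\inf\{\nu:\tau((1+\D^2)^{-\nu/2})<\infty\}\]
satisfies $1\le q<\infty$. Throughout, $\nu$ is an arbitrary number greater than
$q$. Put $\Lambda=1+|\D|$. Factoring out $\Lambda^{-\nu}\in\LL^1$ shows that for
$k\geq0$ the map $t\mapsto\Lambda^ke^{-t\D^2}$ is smooth from $(0,\infty)$ to
$\LL^1$, and that
\begin{equation}\label{heat}
\|\Lambda^ke^{-t\D^2}\|_1\le\|\Lambda^{-\nu}\|_1\,
\sup_{x\ge0}\,(1+x)^{k+\nu}e^{-tx^2}\le C(1+1/t)^{(k+\nu)/2}.
\end{equation}

The triple is $QC^\infty$ if $a$ and $da$ lie in $\bigcap_n\dom\delta^n$ for all
$a\in\A$, where $\delta=[|\D|,\cdot\,]$. Such operators preserve
$\HH_\infty=\bigcap_n\dom\Lambda^n$. We write $T^{(0)}=T$ and
$T^{(k+1)}=[\D^2,T^{(k)}]$. A linear map $X$ of $\HH_\infty$ has {\bf order} $k$
if $\Lambda^jX\Lambda^{-j-k}$ extends to an element of $\cn$ for every $j\in\Z$.
Orders add under composition. The next lemma is all that we need of the
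pseudodifferential calculus of \cite{CM}.

\begin{lemma}\label{order}
If $T\in\bigcap_n\dom\delta^n$, then $T^{(k)}$ has order $k$.
\end{lemma}

\begin{proof}
Iterate the identities $\Lambda T\Lambda^{-1}=T+\delta(T)\Lambda^{-1}$ and
$\Lambda^{-1}T\Lambda=T-\Lambda^{-1}\delta(T)$ to see that $T$, and likewise
each $\delta^n(T)$, has order $0$. Iterating
$[\D^2,T]=\delta^2(T)+2\delta(T)|\D|$ gives
$T^{(k)}=\sum_{i=0}^k\binom ki2^i\delta^{2k-i}(T)|\D|^i$.
\end{proof}

We work in the normalised $(b,B)$ complex. A chain $(a_0,\dots,a_n)$ is zero if
$a_j=1$ for some $j\ge1$, and
\begin{align*}
b(a_0,\dots,a_n)&=\sum_{j=0}^{n-1}(-1)^j(a_0,\dots,a_ja_{j+1},\dots,a_n)
+(-1)^n(a_na_0,a_1,\dots,a_{n-1}),\\
B(a_0,\dots,a_n)&=\sum_{j=0}^n(-1)^{nj}(1,a_j,\dots,a_n,a_0,\dots,a_{j-1}).
\end{align*}
On cochains $b$ and $B$ act by transposition. An even cochain $(\psi_m)$ is a
{\bf cocycle} if $b\psi_m+B\psi_{m+2}=0$ for all $m$. The degree $m$ is always
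even. The Chern character of a projection has components
\[\Ch_0(p)=p,\qquad
\Ch_m(p)=(-1)^{m/2}\frac{m!}{2\,(m/2)!}\,(2p-1,p,\dots,p)\quad(m\ge2).\]

Finally, let $\OO(\beta)$ be the space of continuous functions on $(0,\infty)$
which grow at most polynomially at infinity and are $O(t^{\beta'})$ as $t\to0$
for every $\beta'<\beta$. If $f\in\OO(\beta)$, then
\begin{equation}\label{mellin}
\MM f(w)=\int_0^\infty t^{w-1}e^{-t}f(t)\,dt
\quad\text{is holomorphic for }\re w>-\beta.
\end{equation}
Note that $\MM1=\Gamma$.

\section{The McKean-Singer Formula}

Let $P,Q\in\cn$ be projections and let $T$ be a closed, densely defined operator
from $Q\HH$ to $P\HH$, affiliated with $\cn$. Following \cite{CPRS3}, $T$ is
{\bf Fredholm} if the projections onto $\ker T\subset Q\HH$ and
$\ker T^*\subset P\HH$ have finite trace, and the range of $T$ contains
$(P-K)\HH$ for some projection $K\le P$ of finite trace. Its index is the trace
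of the first kernel projection minus that of the second.

Fix a projection $p\in\A$ and put $p^\pm=p(1\pm\gamma)/2$. On $\dom\D$ define
\[\D_p=p\D p+(1-p)\D(1-p)=\D+(dp)(1-2p).\]
This is a perturbation of $\D$ by a self-adjoint element of $\cn$. It commutes
with $p$ and anticommutes with $\gamma$. The identity
$(\D_p+i)^{-1}=(\D+i)^{-1}\big(1-(\D_p-\D)(\D_p+i)^{-1}\big)$, and the same with
$\D$ and $\D_p$ exchanged, show that $\D_p$ also has spectral dimension $q$. The
operator $p\D^+p$ is the restriction of $\D_p$ to a map from $p^+\HH$ to
$p^-\HH$. Its adjoint is the restriction of $\D_p$ to $p^-\HH$.

\begin{lemma}[McKean-Singer]\label{MS}
The operator $p\D^+p$ is Fredholm, and
$\Ind(p\D^+p)=\tau(\gamma p\,e^{-t\D_p^2})$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $K_0\le K_1$ be the spectral projections of $\D_p$ for $\{0\}$ and $[-1,1]$.
They commute with $\gamma$ and $p$, and have finite trace since
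$K_1\le3e^{-\D_p^2}$. The two kernel projections are $p^\pm K_0$. Every
$\xi\in p^-(1-K_1)\HH$ is the image of $\D_p^{-1}\xi\in p^+\HH$. So $p\D^+p$ is
Fredholm, with index $\tau(\gamma pK_0)$. The operator
$U=\operatorname{sign}\D_p$ commutes with $p$, anticommutes with $\gamma$, and
satisfies $U^2=1-K_0$. Hence
\[\tau(\gamma pU^2e^{-t\D_p^2})=\tau(U\gamma pUe^{-t\D_p^2})
=-\tau(\gamma pU^2e^{-t\D_p^2}),\]
so this trace is zero, and only $K_0$ contributes to
$\tau(\gamma p\,e^{-t\D_p^2})$.
\end{proof}

\section{Statement of the Main Result}

Let $N=[(q+1)/2]$, so that $2N-1\le q<2N+1$. Alongside the variable $r$ of
\cite{CPRS3} we use
\[w=r+(q-1)/2,\]
in which the critical point $r=(1-q)/2$ becomes $w=0$. Let $\Pi$ be the
half-plane $\re w>-\min\{1/2,(2N+1-q)/2\}$, which contains $0$. For functions
defined when $\re w$ is large, $f_1\equiv f_2$ means that $f_1-f_2$ extends
holomorphically to $\Pi$. The function
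\[g(w)=\frac{\Gamma(w+1/2)}{\sqrt\pi\,\Gamma(w+1)}\]
is holomorphic and has no zeros in $\Pi$, and $g(0)=1$.

Put $R_s(\lambda)=(\lambda-(1+s^2+\D^2))^{-1}$. Let $l$ be a vertical line with
real part in $(0,1/2)$, oriented downwards as Cauchy's formula requires. For
$\re r>1/2$ the {\bf resolvent cocycle} is
\begin{multline*}
\phi^r_m(a_0,\dots,a_m)=2^{m+1}\frac{(m/2)!}{m!}\\
\times\int_0^\infty s^m\,\tau\Big(\frac{\gamma}{2\pi i}\int_l\lambda^{-q/2-r}
a_0R_s(\lambda)\,da_1\,R_s(\lambda)\cdots da_m\,R_s(\lambda)\,d\lambda\Big)ds.
\end{multline*}
The convergence of these integrals is part of Lemma \ref{laplace}.

For a multi-index $k=(k_1,\dots,k_m)$ put $|k|=k_1+\dots+k_m$, $h=|k|+m/2$ and
\[\alpha(k)^{-1}=k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m).\]
For $m=0$ there is only the empty multi-index, with $\alpha=1$. Define
$\sigma_{h,j}$ by $\prod_{i=0}^{h-1}(w+i)=\sum_{j=0}^h\sigma_{h,j}w^j$. Thus
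$\sigma_{0,0}=1$, and $\sigma_{h,0}=0$ for $h\geq1$. Given $a_0,\dots,a_m\in\A$,
write
\[\omega_k=a_0(da_1)^{(k_1)}\cdots(da_m)^{(k_m)},\qquad
\zeta_k(w)=\tau\big(\gamma\,\omega_k(1+\D^2)^{-h-w}\big).\]
The spectral dimension is {\bf isolated} if all the functions $\zeta_k$ continue
analytically to a deleted neighbourhood of $w=0$. It is understood that
continuation takes place in $\Pi$, and along a common path for any finitely many
functions, so that identities between them persist. Essential singularities at
$0$ are allowed. In this case we write
$\tau_j(\gamma\,\omega_k(1+\D^2)^{-h})=\res_{w=0}w^j\zeta_k(w)$.

\begin{thm}[Carey, Phillips, Rennie and Sukochev]\label{main}
Let $(\A,\HH,\D)$ be an even $QC^\infty$ semifinite spectral triple with
spectral dimension $q\ge1$, and let $p\in\A$ be a projection.

1) The function $\sum_{m=0,\,even}^{2N}\phi^r_m(\Ch_m(p))$ continues to
$\Pi\setminus\{0\}$, has at worst a simple pole at $w=0$, and
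\[\Ind(p\D^+p)=\res_{r=(1-q)/2}\sum_{m=0,\,even}^{2N}\phi^r_m(\Ch_m(p)).\]
The cochain $(\phi^r_m)_{m=0,\,even}^{2N}$ is a $(b,B)$ cocycle modulo functions
holomorphic in $\Pi$.

2) The sum of zeta functions
\begin{multline*}
\sum_{m=0,\,even}^{2N}\ \sum_{|k|=0}^{2N-m}\ \sum_{j=0}^{h}(-1)^{h}\alpha(k)
\frac{m!}{2\,(m/2)!}\,\sigma_{h,j}\,w^{j-1}\\
\times\tau\Big(\gamma(2p-1)[\D,p]^{(k_1)}\cdots[\D,p]^{(k_m)}
(1+\D^2)^{-h-w}\Big),
\end{multline*}
with $2p$ in place of $2p-1$ when $m=0$, continues to $\Pi\setminus\{0\}$. It
has at worst a simple pole at $w=0$, with residue $\Ind(p\D^+p)$.

3) Suppose that the spectral dimension is isolated. Then each
$\phi^r_m(a_0,\dots,a_m)$, $m\le2N$, continues to a deleted neighbourhood of
$w=0$. The functionals $\phi_m=\res_{w=0}g(w)\phi^r_m$ are given by
$\phi_0(a_0)=\tau_{-1}(\gamma a_0)$ and, for $m\ge2$,
\[\phi_m(a_0,\dots,a_m)=\sum_{|k|=0}^{2N-m}(-1)^{|k|}\alpha(k)\sum_{j=1}^h
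\sigma_{h,j}\,\tau_{j-1}\big(\gamma\,\omega_k(1+\D^2)^{-h}\big).\]
The cochain $(\phi_m)_{m=0,\,even}^{2N}$ is a $(b,B)$ cocycle, and
\[\Ind(p\D^+p)=\sum_{m=0,\,even}^{2N}\phi_m(\Ch_m(p)).\]
These two assertions also hold for the cochain $(\res_{w=0}\phi^r_m)$. If $[q]$
is odd, all terms of $\phi_m$ with $m+|k|=2N$ vanish, and in particular
$\phi_{2N}=0$.
\end{thm}

\begin{rems*}
We have stated the theorem with the normalisations that are reached in the proof
in \cite{CPRS3}. The statement printed in the arXiv version differs from that
proof in the following places.

(a) In 2) it has $(m/2)!/(2\,m!)$ and $w^j$, with $j\ge1$. Subsection 5.5 of
\cite{CPRS3} obtains the coefficient above together with the term $m=0$, and
Subsection 5.6 divides by $w$ before taking the residue. The division is
necessary. Without it the sum is holomorphic at $0$, and the index is its value
there.

(b) In 3) it omits the factor $g$, which is present in
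\cite[Theorem 6.4]{CPRS3}. The factor has no effect if $\phi^r_m$ has at most a
simple pole, but it matters in general, as the example at the end of this paper
shows. For this reason we treat both cochains.

(c) The zeta functions assumed to continue must contain the grading $\gamma$, as
ours do.
\end{rems*}

\section{A Heat Kernel Formula for the Index}

This section does not use the $QC^\infty$ hypothesis.

\subsection{The Cocycle Identity}

For $t>0$ let $S^n_t$ be the simplex $0\le u_1\le\dots\le u_n\le t$. Put $u_0=0$,
$u_{n+1}=t$, $t_j=u_{j+1}-u_j$ and $E_j=e^{-t_j\D^2}$. For $X_j\in\cn$ define
\[F(X_0,\dots,X_n)=\tau(\gamma X_0E_0X_1E_1\cdots X_nE_n),\qquad
\la X_0,\dots,X_n\ra_t=\int_{S^n_t}F(X_0,\dots,X_n)\,du.\]
At each point of the simplex the largest $t_j$ is at least $t/(n+1)$. Using
\eqref{heat} for that $E_j$, and $\|E_i\|\le1$ for the others, we get
\begin{equation}\label{bound}
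\|X_0E_0\cdots X_nE_n\|_1\le C(1+1/t)^{\nu/2}\,\|X_0\|\cdots\|X_n\|.
\end{equation}
Near the point in question $E_j$ is continuous in trace norm, and the other
factors are bounded and strongly continuous. So $F$ is continuous in
$(t_0,\dots,t_n)$, including on the boundary of the simplex.

The JLO cochain of $\sqrt t\,\D$ is
\[J_m(a_0,\dots,a_m)=t^{-m/2}\la a_0,da_1,\dots,da_m\ra_t,\]
which we regard as a function of $t$. It is normalised because $d1=0$. Since
$S^m_t$ has volume $t^m/m!$, \eqref{bound} gives
\begin{equation}\label{Jbound}
|J_m(a_0,\dots,a_m)|\le Ct^{m/2}(1+1/t)^{\nu/2}\,
\|a_0\|\,\|da_1\|\cdots\|da_m\|.
\end{equation}
Thus $J_m$ takes its values in $\OO((m-q)/2)$.

\begin{lemma}\label{cocycle}
For every even $m\geq0$ we have $bJ_m+BJ_{m+2}=0$.
\end{lemma}

\begin{proof}
Let $n=m+1$ and $I=\la da_0,\dots,da_n\ra_t$. We show that on $(a_0,\dots,a_n)$
the cochains $BJ_{m+2}$ and $bJ_m$ take the values $t^{-m/2}I$ and $-t^{-m/2}I$.

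In $\la1,da_j,\dots,da_n,da_0,\dots,da_{j-1}\ra_t$, cyclicity of the trace joins
the first heat operator to the last. Integrating out the point where they meet
gives a weight equal to the total time following $da_{j-1}$. Bringing
$da_0,\dots,da_{j-1}$ round to the front, past $\gamma$, gives a sign $(-1)^j$.
The bracket is therefore $(-1)^j\int t_{j-1}F(da_0,\dots,da_n)\,du$, where
$t_{-1}=t_n$. As $n$ is odd and $\sum t_j=t$, we get $BJ_{m+2}=t^{-m/2-1}\,tI$.

For $b$ we work in the interior of $S^n_t$. Let $G_i$ be $F(a_0,da_1,\dots,da_n)$
with $E_i$ replaced by $\D E_i$. It is integrable, since for fixed $t$ the proof
of \eqref{bound} and the estimate $\|\D E_i\|\le t_i^{-1/2}$ give
$|G_i|\le Ct_i^{-1/2}$. Write $da_0=\D a_0-a_0\D$, and move the first $\D$ past
$\gamma$ and round the trace onto $E_n$. This gives
\[F(da_0,\dots,da_n)=-(G_0+G_n).\]
For $1\le j\le n$ let $H_j$ be $F(a_0,da_1,\dots,da_n)$ with $da_j$ replaced by
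$a_j$. Between two heat operators we have $\D^2a_j-a_j\D^2=\D\,da_j+da_j\,\D$, so
$\partial H_j/\partial u_j=-(G_{j-1}+G_j)$. The alternating sum of these
telescopes, and as $n$ is odd,
\[F(da_0,\dots,da_n)=\sum_{j=1}^n(-1)^{j-1}\frac{\partial H_j}{\partial u_j}.\]
Integrate the $j$-th term first over $u_{j-1}<u_j<u_{j+1}$. The result is
\[I=\sum_{j=1}^n(-1)^{j-1}\Big(\la a_0,\dots,da_{j-1},a_j\,da_{j+1},\dots\ra_t
-\la a_0,\dots,da_{j-1}\,a_j,da_{j+1},\dots\ra_t\Big),\]
where the second bracket for $j=1$ is $\la a_0a_1,da_2,\dots,da_n\ra_t$ and the
first for $j=n$ is $\la a_na_0,da_1,\dots,da_{n-1}\ra_t$. By the Leibniz rule
$d(a_ja_{j+1})=a_j\,da_{j+1}+da_j\,a_{j+1}$, the right side is $-t^{m/2}bJ_m$.
\end{proof}

\subsection{Moving the Projection}

The next lemma is pure algebra. Put
\[\kappa_m=(-1)^{m/2}\frac{m!}{2^{m+1}(m/2)!},\qquad\text{so that}\qquad
\kappa_{m+2}=-\frac{m+1}2\,\kappa_m.\]
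If $e=2p-1$, then $\Ch_m(p)=\kappa_me^{\otimes(m+1)}$ for $m\ge2$, and
$\Ch_0(p)=\kappa_0e+1/2$. Positions in a tensor are numbered from $0$.

\begin{lemma}\label{move}
Let $(\psi_m)_{m\geq0}$ be an even cocycle on a unital algebra, and let
$p_\theta$ be a smooth path of idempotents lying in a finite dimensional
subspace. Put $e=2p_\theta-1$, $x=e\dot e$, $z_0=0$ and
\[z_m=\sum_{i=1}^m(-1)^i(1,e,\dots,e,x,e,\dots,e),\]
where the $i$-th tensor has degree $m$ and has $x$ in position $i$. Then
\[\frac d{d\theta}\sum_{m=0,\,even}^{2N}\psi_m(\Ch_m(p_\theta))
=\kappa_{2N+2}\,\psi_{2N+2}(z_{2N+2}).\]
\end{lemma}

\begin{proof}
From $e^2=1$ we have $ex=\dot e=-xe$. Let
$y_m=\sum_{j=0}^m(-1)^j(e,\dots,e,x,e,\dots,e)$, where the $j$-th tensor has
degree $m+1$ and has $x$ in position $j+1$. We claim that
\[by_m=2\frac d{d\theta}e^{\otimes(m+1)}+2z_m,\qquad By_m=(m+1)z_{m+2}.\]
Apply $b$ to the $j$-th term of $y_m$. The two products involving $x$ put
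$\dot e$ in positions $j$ and $j+1$ (modulo $m+1$), both with sign $+$. Summing
over $j$ gives twice the derivative. A product $ee=1$ survives only in position
$0$. This happens for the first face if $j\ge1$, leaving $x$ in position $j$ with
sign $(-1)^j$. It happens for the last face if $j<m$, leaving $x$ in position
$j+1$ with sign $(-1)^{j+1}$. Each of these two families sums to $z_m$. Next, $B$
applied to the $j$-th term puts $x$ once in each position $i=1,\dots,m+2$, with
sign $(-1)^i$, and so gives $z_{m+2}$. This proves the claim.

The cocycle identity $\psi_m(by_m)+\psi_{m+2}(By_m)=0$, multiplied by
$\kappa_m/2$, now reads
\[\frac d{d\theta}\psi_m(\Ch_m(p_\theta))
=\kappa_{m+2}\psi_{m+2}(z_{m+2})-\kappa_m\psi_m(z_m),\]
and the sum over $m$ telescopes.
\end{proof}

\subsection{Rotating from $\D$ to $\D_p$}

\begin{prop}\label{index}
For every projection $p\in\A$,
\[\sum_{m=0,\,even}^{2N}J_m(\Ch_m(p))-\Ind(p\D^+p)\in\OO(N+1-q/2).\]
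\end{prop}

\begin{proof}
Give $M_2(\cn)$ the trace $\operatorname{Tr}\otimes\tau$ and the grading
$\gamma\oplus\gamma$, and put
\[\tilde\D=\begin{pmatrix}\D&0\\0&\D_p\end{pmatrix},\qquad
p_\theta=\begin{pmatrix}p\cos^2\theta&p\cos\theta\sin\theta\\
p\cos\theta\sin\theta&p\sin^2\theta\end{pmatrix},\qquad0\le\theta\le\pi/2.\]
Since $\tilde\D$ is a bounded perturbation of $\D\oplus\D$, it has bounded
commutators with all of $M_2(\A)$. So $(M_2(\A),\HH\oplus\HH,\tilde\D)$ is an
even spectral triple of spectral dimension $q$. Let $\tilde J$ be its JLO
cocycle, and put $f(\theta)=\sum_{m\le2N}\tilde J_m(\Ch_m(p_\theta))$.

For $p_0=p\oplus0$ all the operators are diagonal and
$[\tilde\D,p_0]=dp\oplus0$, so $f(0)=\sum_{m\le2N}J_m(\Ch_m(p))$. The projection
$p_{\pi/2}=0\oplus p$ commutes with $\tilde\D$, so only $m=0$ contributes to
$f(\pi/2)$. By Lemma \ref{MS},
\[f(\pi/2)=\tau(\gamma p\,e^{-t\D_p^2})=\Ind(p\D^+p).\]
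Finally, Lemmas \ref{cocycle} and \ref{move} give
$f'(\theta)=\kappa_{2N+2}\tilde J_{2N+2}(z_{2N+2})$. By \eqref{Jbound} this is at
most $Ct^{N+1}(1+1/t)^{\nu/2}$ in absolute value, uniformly in $\theta$.
\end{proof}

\section{The Resolvent Cocycle and the Local Index Theorem}

Each of the following subsections proves one part of Theorem \ref{main}.

\subsection{The Resolvent Cocycle as a Mellin Transform}

\begin{lemma}\label{laplace}
For every even $m\geq0$ and $\re r>1/2$, the integrals defining $\phi^r_m$
converge, and
\[\phi^r_m=\frac{\sqrt\pi}{\Gamma(w+1/2)}\,\MM J_m(w).\]
\end{lemma}

\begin{proof}
Put $z=q/2+r=w+1/2$. Then $\re z>1$ and $\re w>q/2$. Let
$W(t)=\int_{S^m_t}a_0E_0\,da_1E_1\cdots da_mE_m\,du$, so that
$\|W(t)\|\le Ct^m$. For $\lambda\in l$ we have
$R_s(\lambda)=-\int_0^\infty e^{t(\lambda-1-s^2)}e^{-t\D^2}dt$. Multiplying $m+1$
of these Laplace transforms, with $m$ even, gives
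\[a_0R_s(\lambda)\,da_1\cdots da_m\,R_s(\lambda)
=-\int_0^\infty e^{t(\lambda-1-s^2)}W(t)\,dt.\]
The function $\lambda^{-z}$ is absolutely integrable on $l$, and Laplace's
formula for $1/\Gamma$ says that
$\frac1{2\pi i}\int_l\lambda^{-z}e^{t\lambda}d\lambda=-t^{z-1}/\Gamma(z)$. By
Fubini's theorem in the operator norm,
\[\frac1{2\pi i}\int_l\lambda^{-z}a_0R_s(\lambda)\,da_1\cdots da_m\,
R_s(\lambda)\,d\lambda=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-t(1+s^2)}W(t)\,dt.\]
Choose $q<\nu<2\re w$. By \eqref{bound} we have
$\|W(t)\|_1\le Ct^m(1+1/t)^{\nu/2}$, so the last integral also converges in trace
norm. Now use $\tau(\gamma W(t))=t^{m/2}J_m(a_0,\dots,a_m)$ and the Gaussian
integral
\[2^{m+1}\frac{(m/2)!}{m!}\int_0^\infty s^me^{-ts^2}ds=\sqrt\pi\,t^{-(m+1)/2}.\]
The integrals over $s$ and $t$ may be interchanged, because
$t^{\re w-1+m/2}e^{-t}(1+1/t)^{\nu/2}$ is integrable. This gives the formula.
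\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{main}]
As $N+1-q/2>1/2$, the transform $\MM$ takes $\OO(N+1-q/2)$ to functions
holomorphic in $\Pi$. Also $1/\Gamma$ is entire. So Proposition \ref{index} and
Lemma \ref{laplace} give
\begin{equation}\label{one}
\sum_{m=0,\,even}^{2N}\phi^r_m(\Ch_m(p))\equiv
\frac{\sqrt\pi\,\Gamma(w)}{\Gamma(w+1/2)}\,\Ind(p\D^+p)
=\frac{\Ind(p\D^+p)}{w\,g(w)}.
\end{equation}
The only possible singularity of the right side in $\Pi$ is a simple pole at $0$,
with residue $\Ind(p\D^+p)$. By Lemmas \ref{cocycle} and \ref{laplace},
$b\phi^r_m+B\phi^r_{m+2}=0$ for every even $m$. Since $J_{2N+2}$ has values in
$\OO(N+1-q/2)$, it follows that $b\phi^r_{2N}=-B\phi^r_{2N+2}\equiv0$.
\end{proof}

\subsection{Taylor Expansion on the Simplex}

We now use the $QC^\infty$ hypothesis.

\begin{lemma}\label{taylor}
For even $m\le2N$ and $a_0,\dots,a_m\in\A$,
\[J_m(a_0,\dots,a_m)-\sum_{|k|=0}^{2N-m}(-1)^{|k|}\alpha(k)\,t^h\,
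\tau(\gamma\,\omega_ke^{-t\D^2})\in\OO\big((2N+1-q)/2\big).\]
\end{lemma}

\begin{proof}
For $m=0$ the difference is zero, so let $m\ge2$. Given $k$, put $k_0=0$,
$X_0=a_0$ and $X_j=(da_j)^{(k_j)}$. By Lemma \ref{order}, $X_j$ has order $k_j$.
For any integers $n_0,\dots,n_m$ with sum $|k|$ we have, on $\HH_\infty$,
\begin{equation}\label{factor}
X_0E_0\cdots X_mE_m=Y_0(\Lambda^{n_0}E_0)\cdots Y_m(\Lambda^{n_m}E_m),
\end{equation}
where the $Y_j\in\cn$ do not depend on $u$ or $t$. Indeed we may take
$Y_j=\Lambda^{c_j}X_j\Lambda^{-c_j-k_j}$ with $c_j=\sum_{i<j}(k_i-n_i)$. We use
\eqref{factor} twice.

First, at a given point take $n_j=|k|$ for an index $j$ with $t_j$ largest, and
$n_i=0$ otherwise. By \eqref{heat} the product extends to an element of $\LL^1$,
and $F_k:=F(X_0,\dots,X_m)$ satisfies
\begin{equation}\label{Fk}
|F_k|\le C(1+1/t)^{(|k|+\nu)/2}\quad\text{on }S^m_t.
\end{equation}
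Second, take $n_j=-3$ for all $j<m$. The factors $\Lambda^{-3}E_j$ are $C^1$ in
operator norm for $t_j\ge0$, and the last factor is smooth in trace norm for
$t_m>0$. Hence $F_k$ is $C^1$ on the part $u_m<t$ of the simplex, which contains
the vertex $u=0$. Differentiation in $u_j$ replaces $X_j$ by $-[\D^2,X_j]$. By
induction $F_0=F(a_0,da_1,\dots,da_m)$ is smooth there, and
$\partial^kF_0=(-1)^{|k|}F_k$.

Let $K=2N-m$. Since $F_k(0)=\tau(\gamma\,\omega_ke^{-t\D^2})$, Taylor's theorem
and \eqref{Fk} give
\[\Big|F_0(u)-\sum_{|k|\le K}(-1)^{|k|}\frac{u^k}{k!}\,
\tau(\gamma\,\omega_ke^{-t\D^2})\Big|\le Ct^{K+1}(1+1/t)^{(K+1+\nu)/2}.\]
Integrate over $S^m_t$ and multiply by $t^{-m/2}$. Integrating in
$u_1,u_2,\dots$ in turn shows that $\int_{S^m_t}u^k/k!\,du=\alpha(k)t^{m+|k|}$,
which gives the stated sum. The error grows at most polynomially at infinity. As
$t\to0$ it is $O(t^\beta)$ with $\beta=m/2+(K+1-\nu)/2=(2N+1-\nu)/2$.
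\end{proof}

\begin{proof}[Proof of part 2) of Theorem \ref{main}]
By \eqref{Fk}, the function $t^h\tau(\gamma\,\omega_ke^{-t\D^2})$ lies in
$\OO((m+|k|-q)/2)$. Since $\omega_k\Lambda^{-|k|}$ is bounded, \eqref{heat} lets
us take $\MM$ inside the trace, and the spectral theorem gives
\begin{equation}\label{zeta}
\MM\big(t^h\tau(\gamma\,\omega_ke^{-t\D^2})\big)(w)=\Gamma(w+h)\,\zeta_k(w),
\qquad\re w>(q-m-|k|)/2.
\end{equation}
In particular $\zeta_k$ is holomorphic in this half-plane. By Lemma
\ref{laplace}, $g(w)\phi^r_m=\MM J_m(w)/\Gamma(w+1)$. Moreover
$\Gamma(w+h)/\Gamma(w+1)=\sum_j\sigma_{h,j}w^{j-1}$. So Lemma \ref{taylor} and
\eqref{mellin} give
\begin{equation}\label{two}
g(w)\,\phi^r_m(a_0,\dots,a_m)\equiv\sum_{|k|=0}^{2N-m}(-1)^{|k|}\alpha(k)
\sum_{j=0}^h\sigma_{h,j}\,w^{j-1}\zeta_k(w).
\end{equation}
Evaluate on $\Ch_m(p)$ and sum over $m$. The right side becomes the sum of zeta
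functions in part 2). By \eqref{one}, the left side is $\equiv\Ind(p\D^+p)/w$.
\end{proof}

\subsection{The Residue Cocycle}

\begin{proof}[Proof of part 3) of Theorem \ref{main}]
If the spectral dimension is isolated, the right side of \eqref{two} continues to
a deleted neighbourhood of $0$. Hence so does $\phi^r_m$, and taking residues in
\eqref{two} gives the formulae for $\phi_m$. The functionals
$f\mapsto\res_{w=0}gf$ and $f\mapsto\res_{w=0}f$ are linear and vanish on
functions holomorphic in $\Pi$. By part 1), each of them turns
$(\phi^r_m)_{m\le2N}$ into a cocycle. Each takes the value $\Ind(p\D^+p)$ on the
right side of \eqref{one}, which proves the index formula for both cocycles.

If $[q]$ is odd, then $2N>q$. A term with $m+|k|=2N$ has $m\geq2$ and involves
only residues of $w^{j-1}\zeta_k(w)$ with $j\ge1$. These vanish, because
$\zeta_k$ is holomorphic at $0$ by \eqref{zeta}.
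\end{proof}

This completes the proof of Theorem \ref{main}. We also recover the index formula
in low dimensions from \cite[Corollary 4.2]{CPRS3}.

\begin{cor}\label{low}
Let $1\le q<2$. Without any hypothesis of isolated spectral dimension, the
function $\tau(\gamma a(1+\D^2)^{-w})$ continues holomorphically to $w=0$
whenever $a$ is a projection $p$ or a commutator of elements of $\A$. Its value
at $0$ is $\Ind(p\D^+p)$ in the first case and $0$ in the second.
\end{cor}

\begin{proof}
Here $N=1$, and by \eqref{zeta} and \eqref{two} the component $\phi^r_2$ is
holomorphic in a half-plane containing $0$. For $m=0$ the right side of
\eqref{two} is $w^{-1}\tau(\gamma a_0(1+\D^2)^{-w})$. The first case now follows
from \eqref{one}, and the second from $b\phi^r_0=-B\phi^r_2$.
\end{proof}

\begin{ex*}
On $\ell^2(\{2,3,\dots\})\otimes\C^2$, with the usual trace, let
\[\D=\bigoplus_n\begin{pmatrix}0&n\\n&0\end{pmatrix},\qquad
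\gamma=\bigoplus_n\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
a=\bigoplus_n\begin{pmatrix}c_n&0\\0&0\end{pmatrix},\]
where $nc_n$ is real and bounded, and let $\A=\C[a]$. This triple is $QC^\infty$
with $q=1$, and $\tau(\gamma a(1+\D^2)^{-w})=\sum_nc_n(1+n^2)^{-w}$. If $c_n=1/n$,
all the zeta functions are meromorphic and this one has a simple pole at $0$.
Since $g'(0)=-2\log2\ne0$, we get $\res_{w=0}\phi^r_0(a)\ne\tau_{-1}(\gamma a)$,
so the factor $g$ is needed in part 3). If $c_n=1/(n\log n)$, the function has a
logarithmic branch point at $0$. So the continuation in Corollary \ref{low} need
not exist for every $a\in\A$.
\end{ex*}

\end{document}
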